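# A sharp Faber–Krahn sandwich for self-commutators on Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a bounded nonconstant holomorphic function on an arbitrary plane domain $G$, and let $T_\phi$ be multiplication by $\phi$ on the Bergman space. We prove that
$$\frac{j^2}{2\lambda}\le\|[T_\phi^*,T_\phi]\|\le\frac{\operatorname{Area}\phi(G)}{2\pi}.$$
Here $j$ is the first zero of $J_0$, $\lambda$ is the fundamental frequency of the Riemann surface of $\phi$, and the area is counted without multiplicity. Both constants are sharp. The first inequality strengthens a theorem of Bell, Ferguson and Lundberg. The second proves their conjecture in full.

## 1. Introduction

Let $G\subset\mathbb C$ be a domain and let $\phi$ be bounded, holomorphic and nonconstant on $G$. Write $|S|$ for the area of a set $S$. Put
$$
\kappa=\|[T_\phi^*,T_\phi]\|_{A^2(G)\to A^2(G)},\qquad d\nu=|\phi'|^2dA,\qquad
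\lambda=\inf_{0\ne u\in C_c^\infty(G)}\frac{\int_G|\nabla u|^2dA}{\int_G|u|^2d\nu}.
$$
Thus $\nu(G)$ is the area of the Riemann surface $G_\phi$ spread over $\phi(G)$, and $\lambda$ is the infimum of the first Dirichlet eigenvalues of its subdomains. Let $j=2.404825\ldots$ be the first positive zero of $J_0$.

### Known results

Bell, Ferguson and Lundberg [BFL, Theorems 1.1 and 1.2] proved for bounded $G$ that
$$
\kappa\ge\frac{16\pi}{\lambda^2\,\nu(G)}\quad(\phi\text{ locally univalent}),\qquad\qquad \kappa\ge\frac{\rho}{\nu(G)},\tag{1}
$$
where $\rho$ is the torsional rigidity of $G_\phi$. For $\phi=z$, the second bound and the Kohler-Jobin inequality $\lambda^2\rho\ge\pi j^4/2$ [KJ] improve the first to
$$\kappa\ge \frac{\pi j^4}{2\lambda^2|G|}.\tag{2}$$
All these bounds can be arbitrarily far from $\kappa$. They tend to zero when a very thin channel of large area is attached to a disc.

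Putnam's inequality [P] gives $\kappa\le|\overline{\phi(G)}|/\pi$, and it was conjectured in [BFL] that $\kappa\le|\phi(G)|/(2\pi)$. Olsen and Reguera [OR] proved $\kappa\le\nu(G)/(2\pi)$ for *simply connected* $G$. This is the conjectured bound with area counted *with multiplicity*. Fleeman and Khavinson [FK] showed that equality in that theorem forces $\phi(G)$ to be a disc. In their concluding remarks they raise the problems of removing the multiplicity and of treating multiply connected domains. To our knowledge these are the best previous results.

### New results

**Theorem 1.** For every $G$ and $\phi$ as above,
$$\frac{j^2}{2\lambda}\le\kappa\le\frac4\lambda .$$
Neither constant can be improved.

**Theorem 2.** For every $G$ and $\phi$ as above,
$$\kappa\le\frac{|\phi(G)|}{2\pi}.$$

**Theorem 3.** Let $G$ be bounded and $\phi=z$. Each of the equalities $\kappa=j^2/(2\lambda)$ and $\kappa=|G|/(2\pi)$ holds if and only if $G$ is a disc with a relatively closed polar set (possibly empty) removed.

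Section 6 extends Theorem 2 to pseudoconvex domains in $\mathbb C^n$ with plurisubharmonic weights. An extension to $\mathbb C^n$ was also proposed in [BFL].

The bound $\kappa\le 4/\lambda$ is elementary. The content of Theorem 1 is the lower bound, which involves no area and needs no hypothesis on smoothness, connectivity or branch points. It compares with the earlier results as follows.

* Theorems 1 and 2 together give $\lambda\,|\phi(G)|\ge\pi j^2$. This is the Faber–Krahn inequality with its sharp constant, whereas [BFL] obtained $4\pi$ in place of $\pi j^2$.
* Consequently
$$\frac{16\pi}{\lambda^2\nu(G)}\le\frac{16}{j^2\lambda}<\frac{j^2}{2\lambda},$$
so Theorem 1 is strictly stronger than [BFL, Theorem 1.1] in every case. It improves (2) by the factor $\lambda|G|/(\pi j^2)$, which is at least $1$ and is unbounded.
* Theorem 1 determines $\kappa$ within the factor $8/j^2<1.39$. The torsion bound in (1) can be larger than ours, as it is for long rectangles, but never by more than this factor. Ours can be larger than it by an arbitrary factor.
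* For univalent $\phi$, Theorem 1 gives $\kappa\ge R^2/2$, where $R$ is the inradius of $\phi(G)$. The bound in [BFL] is $\pi R^4/(2|\phi(G)|)$.

The proof of Theorem 1 starts from the duality used in [BFL]. We construct a test function by solving a nonlinear equation modelled on the disc. We then estimate it by adding null Lagrangians, which is the classical method of calibrations.

## 2. A dual formula

Let $P$ be the Bergman projection and $\partial=\partial/\partial z$. Unlabelled norms and inner products are those of $L^2(G,dA)$. For smooth $\omega>0$ and $U\in C_c^\infty(G)$, integration by parts gives
$$
\int|\nabla U|^2dA=\int\Big(\frac{-\Delta\omega}{\omega}|U|^2+\omega^2|\nabla(U/\omega)|^2\Big)dA.\tag{3}
$$
Taking $\omega=1+\|\phi\|_\infty^2-|\phi|^2$ shows that $\lambda>0$.

Let $\mathcal H$ be the completion of the complex space $C_c^\infty(G)$ in the norm
$$\|U\|_{\mathcal H}=\|\nabla U\|=2\|\partial U\|.$$
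Then $\|U\|_{L^2(\nu)}\le\lambda^{-1/2}\|U\|_{\mathcal H}$, and $\mathcal H$ embeds continuously in $H^1_{\rm loc}(G)$. As for $H_0^1$, a Lipschitz function of finitely many elements of $\mathcal H$ belongs to $\mathcal H$, provided that it vanishes at the origin. By Weyl's lemma, $A^2(G)^\perp=\partial\mathcal H$.

**Lemma 4.** We have
$$\kappa=\sup_{0\ne U\in\mathcal H}\frac{\|P(\phi'U)\|^2}{\|\partial U\|^2}.\tag{4}$$

*Proof.* Define $H:A^2\to(A^2)^\perp$ by $Hh=(I-P)(\bar\phi h)$. Then $[T_\phi^*,T_\phi]=H^*H$, so $\kappa=\|H^*\|^2$. For $U\in C_c^\infty(G)$ we have $P\partial(\phi U)=0$, and hence
$$H^*\partial U=P(\phi\,\partial U)=-P(\phi'U).$$
The formula follows by density. ∎

Discarding $P$ in (4) gives $\kappa\le4/\lambda$.

For bounded $G$ and $\phi=z$, projecting onto the constants in (4) gives $\kappa\ge\rho/|G|$, where $\rho=\sup 4|\int U\,dA|^2/\|\nabla U\|^2$. By [BFNT], the supremum of $\lambda\rho/|G|$ over bounded plane domains is $4$. So the constant $4$ is optimal.

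## 3. The lower bound

For the unit disc and $\phi=z$, the extremal function in (4) is $U=1-|z|^2$. It satisfies $2(I-P)U=\partial W$ with $W=z(1-|z|^2)$. We shall express $U$ as a homogeneous function of $W$ and the first eigenfunction $u$, and then impose the same relations on an arbitrary domain.

### 3.1. Functions of one variable

For $0\le r\le1$ put $s=1-r^2$. A prime means $d/dr$ and a dot means $d/ds$. Set
$$\mu=\frac{j^2}{4},\qquad J=\frac{2J_0(jr)}{jJ_1(j)},\qquad y=\frac Js .$$
Then $J''+J'/r+j^2J=0$, or equivalently $(1-s)\ddot J-\dot J+\mu J=0$. At $r=1$ we have $J=0$ and $J'=-2$.

Let $j=j_1<j_2<\cdots$ be the positive zeros of $J_0$. The product formula for $J_0$ and the differential equation give
$$
y=\prod_{k\ge2}\Big(1+\frac{j^2s}{j_k^2-j^2}\Big)=1+\frac s2+\frac{2-\mu}6s^2+\frac{3-2\mu}{12}s^3+\cdots.\tag{5}
$$
In particular, $y$ is an entire function of $s$ with nonnegative Taylor coefficients.

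Define
$$
\begin{aligned}
\Lambda&=J'^2+j^2J^2,\\
a&=r(\Lambda-8+4r^2),\\
b&=7r^2-4r^4+r^6-r^2\Lambda-rJJ',\\
M&=r^2s^2+J^2-2s^2,\\
K&=(1-3r^2)^2+J'^2-8r^2 .
\end{aligned}
$$
Bessel's equation gives $r\Lambda'=-2J'^2$ and $(rJJ')'=r(J'^2-j^2J^2)$. Therefore
$$
\begin{aligned}
a'&=\Lambda-2J'^2-8+12r^2,\\
b'/r&=14-16r^2+6r^4-\Lambda,\\
M'&=10r-16r^3+6r^5+2JJ'.
\end{aligned}
$$
Substitution verifies the four identities
$$
\begin{aligned}
2a-8rs^2&=-(M'+2b/r),\\
a'-8s(1-3r^2)&=-(2K+b'/r),\\
a/r-8s^2&=-(2s^2+b'/r),\\
16s^2-j^2J^2&=K+s^2+b'/r.
\end{aligned}\tag{6}
$$

In the variable $s$ we have
$$\dot\Lambda=4\dot J^2,\qquad a/r=\Lambda-4-4s,\qquad 2\dot b=\Lambda-4-4s-6s^2.$$
At $s=0$ we have $\Lambda=4$ and $b=0$. By (5),
$$
\Lambda=4+4s+4s^2+\tfrac43(3-\mu)s^3+\cdots,\qquad
b=-\frac{s^3}3+\frac{3-\mu}6s^4+\cdots,\tag{7}
$$
and all omitted coefficients are nonnegative. Also $b=0$ at $s=1$. Hence
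$$\alpha=\frac a{rs^2},\qquad\beta=\frac b{r^2s^2}$$
are entire functions of $s$. At $r=1$ they take the values $\alpha=4$ and $\beta=0$.

### 3.2. A positive quadratic form

**Lemma 5.** For $0<r<1$, the quadratic form
$$Q(F,R,\Theta)=MF^2+M'FR+KR^2+s^2\Theta^2+\frac{2bF+b'R}{r}\,\Theta$$
is positive definite on $\mathbb R^3$.

*Proof.* First note that
$$
MF^2+M'FR+KR^2=\big(rsF+(1-3r^2)R\big)^2+(JF+J'R)^2-2(sF-2rR)^2.\tag{8}
$$
In this proof all functions are regarded as functions of $s$. Put
$$N=y^2-1-s,\qquad\tau=\frac b{s^2},\qquad p=-\frac{\tau}{s(1-s)},$$
and change variables to $X=sF-2rR$ and $Z=-2rR$. The right side of (8) becomes
$$(rX+sR)^2+(yX+s\dot yZ)^2-2X^2=NX^2+s\dot NXZ+s^2\Big(\dot y^2+\frac1{4r^2}\Big)Z^2.$$
Also $2bF+b'R=s^2(\dot\tau Z-2r^2pX)$. Completing the square in $\Theta$ gives
$$
\frac Q{s^2}=\Big(\Theta+\frac{\dot\tau Z-2r^2pX}{2r}\Big)^2+q_1X^2+q_2XZ+q_3Z^2,
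$$
where
$$
q_1=\frac N{s^2}-(1-s)p^2,\qquad q_2=\frac{\dot N}s+p\dot\tau,\qquad q_3=\dot y^2+\frac{1-\dot\tau^2}{4(1-s)} .
$$
It suffices to show that $q_1>0$ and $4q_1q_3>q_2^2$.

*Series and endpoint values.* Let $Y=2/(jJ_1(j))$, the value of $y$ at $s=1$. The standard values $j=2.404825\ldots$ and $J_1(j)=0.519147\ldots$ give
$$1.4457<\mu<1.4459,\qquad Y^2<2.567 .$$
No other numerical input is used. By (5) and (7),
$$
N=\frac{11-4\mu}{12}s^2+\frac{5-3\mu}6s^3+\cdots,\qquad
\tau=-\frac s3+\sum_{k\ge2}\tau_ks^k,\quad\tau_2=\frac{3-\mu}6 .
$$
All coefficients of $N$, and all $\tau_k$, are nonnegative. Since $\tau(1)=0$, we have $\sum_{k\ge2}\tau_k=1/3$, and so
$$p=\sum_{k\ge2}\tau_k(1+s+\dots+s^{k-2}).$$
Thus $p$ is increasing and convex on $[0,1]$, with $p(0)=1/3$ and $p(1)=\dot\tau(1)$.

At $s=1$ we have $\dot J=\mu Y$ and $\Lambda=4\mu Y^2$. Hence
$$\dot N(1)=2(\mu-1)Y^2-1<1.2893,\qquad\dot\tau(1)=2\mu Y^2-7<0.4233 .$$

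*Polynomial bounds.* If $h=\sum h_ks^k$ has $h_k\ge0$ for $k\ge2$, then on $[0,1]$
$$h_0+h_1s\le h\le h_0+h_1s+(h(1)-h_0-h_1)s^2.$$
Using this and the convexity of $p$, we obtain
$$
\begin{gathered}
N/s^2\ge0.4347+0.11s,\qquad \dot y^2\ge0.25+0.184s,\\
0.86\le\dot N/s\le0.87+0.332s+0.089s^2,\\
-\tfrac13\le\dot\tau\le-\tfrac13+0.52s+0.24s^2,\qquad\tfrac13\le p\le\tfrac13+0.09s .
\end{gathered}
$$
It follows that
$$(1-s)p^2\le\tfrac19-0.05s,\qquad -0.15\le p\dot\tau\le-\tfrac19+0.174s+0.149s^2.$$
We also have
$$\frac{1-\dot\tau^2}{4(1-s)}\ge\frac29(1+s+s^2+s^3).$$
For $s\le0.8$ this holds because $|\dot\tau|\le1/3$. For $s\ge0.8$ it holds because $|\dot\tau|<0.43$, which makes the left side greater than $1$.

Combining these estimates gives
$$
\begin{aligned}
q_1&\ge0.323+0.16s,\\
0<q_2&\le0.76+0.51s+0.24s^2,\\
q_3&\ge0.472+0.406s+0.222s^2+0.222s^3 .
\end{aligned}
$$
Multiplying out, we get
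$$4q_1q_3-q_2^2\ge0.032+0.051s-0.079s^2+0.18s^3+0.08s^4 .$$
The right side is positive on $[0,1]$, since $0.032+0.051s\ge0.083s^2$. ∎

### 3.3. An integral inequality

From now on regard $y,\alpha,\beta$ as functions of $r$. Extend them continuously to $1\le r\le\sqrt2$ by
$$y=\sqrt{2-r^2},\qquad\alpha=4,\qquad\beta=0.$$
On $[0,\sqrt2)$ the function $y$ is positive, decreasing and $C^1$, since both one-sided derivatives at $r=1$ equal $-1$. Hence $r/y(r)$ increases from $0$ to $\infty$ with positive derivative.

Every nonzero $(u,W)\in[0,\infty)\times\mathbb C$ therefore has a unique representation
$$u=U\,y(|\zeta|),\qquad W=U\zeta,\qquad U>0,\quad|\zeta|\le\sqrt2 .\tag{9}$$
Write $U=\mathcal U(u,W)$, and set $\mathcal U(0,0)=0$. We always evaluate $\alpha$ and $\beta$ at $r=|\zeta|$.

On the cone $|W|<u$ we have $|\zeta|<1$, and $U,\zeta,\alpha,\beta$ are smooth functions of $(u,W)$. On the set $|W|\ge u$ we have
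$$U=\sqrt{(u^2+|W|^2)/2}.$$
The functions $U$, $\alpha U$ and $\beta W$ are homogeneous of degree one and locally Lipschitz away from the origin. So they are Lipschitz on $[0,\infty)\times\mathbb C$.

For the rest of Section 3, the operators $\nabla$ and $\operatorname{div}$ and the Jacobian $\{\cdot,\cdot\}$ are taken in the local coordinate $\phi$, which is available off a discrete set. We identify $W=W_1+iW_2$ with the vector field $(W_1,W_2)$ in this coordinate. Thus
$$\int|\nabla W|^2d\nu=\|W\|_{\mathcal H}^2,\qquad\operatorname{div}W=2\operatorname{Re}(\partial W/\phi').$$
For real $g,h\in\mathcal H$ and any $W\in\mathcal H$,
$$\int\operatorname{div}(gW)\,d\nu=0,\qquad\int\{g,h\}\,d\nu=0 .\tag{10}$$
Indeed, these integrals equal $2\operatorname{Re}\int\overline{\phi'}\,\partial(gW)\,dA$ and $\int dg\wedge dh$. Both are continuous bilinear forms on $\mathcal H$ that vanish on test functions.

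**Proposition 6.** Let $u,W\in\mathcal H$ with $u\ge0$, and let $U=\mathcal U(u,W)\in\mathcal H$. Put
$$\mathcal L=|\nabla W|^2+|\nabla u|^2-2|\nabla U|^2-8U\operatorname{div}W+16U^2-j^2u^2 .$$
Then $\int_G\mathcal L\,d\nu\ge0$. If equality holds, then at almost every point where $W\neq0$ we have $|\zeta|<1$ and $\nabla\zeta=I$, the identity matrix.

*Proof.* Let
$$\mathcal N=\operatorname{div}(\alpha UW)+\{\beta W_1,W_2\}-\{\beta W_2,W_1\}.$$
By (10), $\int\mathcal N\,d\nu=0$. We show that $\mathcal L+\mathcal N\ge0$ almost everywhere.

Almost everywhere on $\{u=W=0\}$, all terms vanish. On each of the three sets considered below, $U$, $\alpha U$ and $\beta W$ coincide with smooth functions of $(u,W)$. By locality of weak derivatives, their gradients are given there almost everywhere by the ordinary chain rule. We may therefore calculate pointwise.

*Case 1: $|W|\ge u$ and $W\ne0$.* Here $\mathcal N=4\operatorname{div}(UW)$, and $(W,u)=U\cdot(\zeta,y)$ with $|\zeta|^2+y^2=2$. Therefore
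$$
\begin{gathered}
|\nabla W|^2+|\nabla u|^2-2|\nabla U|^2=U^2(|\nabla\zeta|^2+|\nabla y|^2),\\
\mathcal N-8U\operatorname{div}W=-4U^2\operatorname{div}\zeta .
\end{gathered}
$$
We have $u\le U$ and $|\nabla\zeta|^2-4\operatorname{div}\zeta=|\nabla\zeta-2I|^2-8$. Hence
$$\mathcal L+\mathcal N\ge(8-j^2)U^2>0 .$$

*Case 2: $0<|W|<u$.* Write $\zeta=re^{i\theta}$ and $f=U/s$, so that
$$U=fs,\qquad u=fJ,\qquad W=frs\,e^{i\theta}.$$
Let $D_1,D_2$ be the derivatives in the orthonormal directions $e^{i\theta}$ and $ie^{i\theta}$. Put
$$F_k=D_kf/f,\qquad R_k=D_kr,\qquad\Theta_k=rD_k\theta\qquad(k=1,2).$$
For a real function $m$ we have $|\nabla(me^{i\theta})|^2=|\nabla m|^2+m^2|\nabla\theta|^2$ and $\operatorname{div}(me^{i\theta})=D_1m+mD_2\theta$. Together with (8), this gives
$$
\begin{aligned}
|\nabla W|^2+|\nabla u|^2-2|\nabla U|^2&=f^2\sum_{k=1}^2\big(MF_k^2+M'F_kR_k+KR_k^2+s^2\Theta_k^2\big),\\
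U\operatorname{div}W&=f^2\big(rs^2F_1+s(1-3r^2)R_1+s^2\Theta_2\big).
\end{aligned}
$$
Next, $\alpha UW=f^2a\,e^{i\theta}$ and $\beta(W_1\,dW_2-W_2\,dW_1)=f^2b\,d\theta$. Hence
$$
\frac{\mathcal N}{f^2}=2aF_1+a'R_1+\frac ar\Theta_2+\frac{2bF_1+b'R_1}r\,\Theta_2-\frac{2bF_2+b'R_2}r\,\Theta_1 .
$$
Adding these expressions, we find
$$
\begin{aligned}
\frac{\mathcal L+\mathcal N}{f^2}={}&Q(F_1,R_1,\Theta_2)+Q(F_2,R_2,-\Theta_1)+(2a-8rs^2)F_1\\
&+\big(a'-8s(1-3r^2)\big)R_1+(a/r-8s^2)\Theta_2+16s^2-j^2J^2 .
\end{aligned}
$$
By the four identities (6), this says exactly that
$$\mathcal L+\mathcal N=f^2\big[Q(F_1,R_1-1,\Theta_2-1)+Q(F_2,R_2,-\Theta_1)\big].$$
By Lemma 5 the right side is nonnegative. It vanishes only if $R_1=\Theta_2=1$ and $R_2=\Theta_1=0$, that is, only if $\nabla\zeta=I$.

*Case 3: $W=0<u$.* On the cone $|W|<u$, the expression $\mathcal L+\mathcal N$ is a continuous function of $(u,W,\nabla u,\nabla W)$. Case 2 shows that this function is nonnegative when $W\ne0$. So it is nonnegative when $W=0$ as well.

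The equality statement follows from Cases 1 and 2. ∎

### 3.4. The choice of $W$

**Lemma 7.** Suppose that $\lambda>2$, and let $0\le u\in\mathcal H$. There exists $W\in\mathcal H$ such that $U=\mathcal U(u,W)$ satisfies
$$\partial W=2(I-P)(\phi'U).\tag{11}$$

*Proof.* Since $(A^2)^\perp=\partial\mathcal H$, equation (11) means that $\operatorname{Re}\langle\partial W-2\phi'U,\partial\Psi\rangle=0$ for all $\Psi\in\mathcal H$. Equivalently,
$$
\mathcal B(W,\Psi):=\int\big(\nabla W:\nabla\Psi-4\,\mathcal U(u,W)\operatorname{div}\Psi\big)\,d\nu=0\qquad(\Psi\in\mathcal H).
$$

We first prove coercivity. Where $W=|W|e^{i\theta}\neq0$, we have
$$|W|\operatorname{div}W-W\cdot\nabla|W|=|W|^2D_2\theta,$$
and this has modulus at most $|W||\nabla W|$. By (10), the integral of $|W|\operatorname{div}W+W\cdot\nabla|W|$ is zero. Hence
$$\Big|\int|W|\operatorname{div}W\,d\nu\Big|\le\frac12\int|W||\nabla W|\,d\nu\le\frac{\|W\|_{\mathcal H}^2}{2\sqrt\lambda}.$$
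If $L$ is the Lipschitz constant of $\mathcal U$, then $\big|\mathcal U(u,W)-|W|/\sqrt2\big|\le Lu$. Also $\|\operatorname{div}W\|_{L^2(\nu)}\le\|W\|_{\mathcal H}$. Therefore
$$\mathcal B(W,W)\ge\big(1-\sqrt{2/\lambda}\big)\|W\|_{\mathcal H}^2-4L\|u\|_{L^2(\nu)}\|W\|_{\mathcal H}.$$
This is positive on some sphere $\|W\|_{\mathcal H}=t$.

Now use Galerkin's method. Choose increasing finite-dimensional real subspaces $\mathcal H_n$ whose union is dense in $\mathcal H$. By Brouwer's theorem there are $W^{(n)}\in\mathcal H_n$ with $\|W^{(n)}\|_{\mathcal H}\le t$ and $\mathcal B(W^{(n)},\Psi)=0$ for all $\Psi\in\mathcal H_n$.

By weak compactness and Rellich's theorem on compact subsets, a subsequence converges to some $W$ weakly in $\mathcal H$ and almost everywhere. The functions $\mathcal U(u,W^{(n)})$ are bounded in $L^2(\nu)$ and converge almost everywhere to $\mathcal U(u,W)$. So they converge to it weakly in $L^2(\nu)$. Thus $\mathcal B(W,\Psi)=0$ for all $\Psi\in\bigcup_n\mathcal H_n$, and hence for all $\Psi\in\mathcal H$. ∎

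### 3.5. Proof of Theorem 1

Let $u,W,U$ be as in Lemma 7, and put $\delta=\|(I-P)(\phi'U)\|^2$. By (11),
$$\int|\nabla W|^2d\nu=16\delta,\qquad\int U\operatorname{div}W\,d\nu=4\delta,\qquad\int U^2d\nu=\delta+\|P(\phi'U)\|^2 .$$
So Proposition 6 gives
$$
0\le\int\mathcal L\,d\nu=16\|P(\phi'U)\|^2-8\|\partial U\|^2+\|u\|_{\mathcal H}^2-j^2\|u\|_{L^2(\nu)}^2 .\tag{12}
$$

Replacing $\phi$ by $c\phi$, with $c>0$, multiplies $\kappa$ by $c^2$ and $\lambda$ by $c^{-2}$. It leaves $\lambda\kappa$ unchanged. Fix $\ell\in(2,j^2)$ and rescale so that $\lambda=\ell$.

By the definition of $\lambda$, there is a nonzero $u\ge0$ in $\mathcal H$ with $\|u\|_{\mathcal H}^2\le j^2\|u\|_{L^2(\nu)}^2$. The corresponding $U$ is nonzero by (9). Then (12) and (4) give $\kappa\ge1/2$, so $\lambda\kappa\ge\ell/2$. Letting $\ell\uparrow j^2$ proves that
$$\lambda\kappa\ge j^2/2.$$

For the unit disc and $\phi=z$, we have $\lambda=j^2$. The self-commutator is diagonal in the monomial basis, with eigenvalues $1/((n+1)(n+2))$ for $n\ge0$. So $\kappa=1/2$, and the constant is sharp. The upper bound and its sharpness were proved in Section 2. ∎

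## 4. The area bound

The Cauchy transform was used to prove Putnam-type inequalities by Axler and Shapiro [AS]. To gain the factor $2$, we pair it with the interior exponential transform of Gustafsson and Putinar [GP1, GP2].

The next two lemmas use comparison with a disc, in the manner of Ahlfors–Beurling [AB] and [GP2]. We claim no novelty for that technique. Related inequalities appear in [T] and [WZ].

Let $S$ be a bounded measurable set containing a disc $B(0,\varepsilon)$. Define
$$
e_S=\frac1\pi\int_S\frac{dA(\xi)}\xi,\qquad
\sigma_S=\varepsilon^2\exp\Big(\frac1\pi\int_{S\setminus B(0,\varepsilon)}\frac{dA(\xi)}{|\xi|^2}\Big).
$$
The number $\sigma_S$ does not depend on $\varepsilon$.

**Lemma 8.** We have $\sigma_S+|e_S|^2\le|S|/\pi$. Equality holds only if $S$ is a disc up to a null set.

*Proof.* For a disc $B=B(c,R)$ containing $0$, we have $e_B=\bar c$ and $\sigma_B=R^2-|c|^2$. The first is the usual formula for the Cauchy transform of a disc. The second follows in polar coordinates, because $0$ cuts each chord through it into two segments whose lengths have product $R^2-|c|^2$.

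Choose $c$ and $R$ so that $e_B=e_S$ and $\sigma_B=\sigma_S$. The function
$$k(\xi)=\frac{|\xi-c|^2-R^2}{|\xi|^2}=1-2\operatorname{Re}\frac c\xi-\frac{\sigma_B}{|\xi|^2}$$
is negative in $B\setminus\{0\}$ and positive outside $\overline B$. The function $1_S-1_B$ vanishes near $0$, and its integrals against $1/\xi$ and $|\xi|^{-2}$ are zero. Hence
$$0\le\int(1_S-1_B)k\,dA=|S|-\pi R^2,$$
with equality only if $1_S=1_B$ almost everywhere. Since $R^2=\sigma_S+|e_S|^2$, the lemma follows. ∎

**Lemma 9.** Let $D\subset\mathbb C$ be bounded and open. For $z\in D$ put $\sigma(z)=\sigma_{D-z}$ and $E(z)=-e_{D-z}$. These functions are smooth on $D$, and
$$\sigma>0,\qquad\bar\partial E=1,\qquad\sigma+|E|^2\le\frac{|D|}\pi,\qquad-\partial\bar\partial\sigma\ge1 .$$

*Proof.* The function $E$ is the Cauchy transform of $1_D$, so $E-\bar z$ is holomorphic on $D$. The third assertion is Lemma 8.

For the last assertion, translate so that the point in question is $0\in D$, and choose $R$ with $\overline D\subset B(0,R)$. The formula for a disc gives
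$$\log\sigma(z)=\log(R^2-|z|^2)-\frac1\pi\int_{B(0,R)\setminus D}\frac{dA(\xi)}{|\xi-z|^2}.\tag{13}$$
So $\sigma$ is smooth, and
$$
\bar\partial\log\sigma(0)=-\frac1\pi\int_{\mathbb C\setminus D}\frac{\xi\,dA}{|\xi|^4},\qquad
\partial\bar\partial\log\sigma(0)=-\frac1\pi\int_{\mathbb C\setminus D}\frac{dA}{|\xi|^4}.
$$

Let $S=\{0\}\cup\{1/\xi:\xi\notin D\}$. This set is bounded and contains $B(0,1/R)$. The inversion has Jacobian $|\xi|^{-4}$, so the last two formulas and (13) give
$$e_S=-\bar\partial\log\sigma(0),\qquad\frac{|S|}\pi=-\partial\bar\partial\log\sigma(0),\qquad\sigma_S=\frac1{\sigma(0)}.$$
Lemma 8 applied to $S$ now says that, at $0$,
$$\frac1\sigma+\frac{|\bar\partial\sigma|^2}{\sigma^2}\le-\frac{\partial\bar\partial\sigma}\sigma+\frac{|\bar\partial\sigma|^2}{\sigma^2}.$$
This is the required inequality. ∎

**Proof of Theorem 2.** Apply Lemma 9 to $D=\phi(G)$, and put $\omega=\sigma\circ\phi$ and $\eta=\overline{E\circ\phi}$. Then
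$$\partial\eta=\phi',\qquad-\Delta\omega\ge4|\phi'|^2,\qquad\omega+|\eta|^2\le|D|/\pi .$$
Let $U\in C_c^\infty(G)$. By (3),
$$\int\frac{|\phi'U|^2}\omega\,dA+\frac14\int\omega^2|\nabla(U/\omega)|^2dA\le\|\partial U\|^2 .\tag{14}$$
Since $P\partial(\eta U)=0$, we have $2P(\phi'U)=P(\phi'U-\eta\,\partial U)$. The pointwise Cauchy–Schwarz inequality and (14) give
$$
4\|P(\phi'U)\|^2\le\int(\omega+|\eta|^2)\Big(\frac{|\phi'U|^2}\omega+|\partial U|^2\Big)dA\le\frac{2|D|}\pi\|\partial U\|^2 .\tag{15}
$$
By (4), $\kappa\le|D|/(2\pi)$. ∎

## 5. Equality: proof of Theorem 3

Here $\phi=z$ and $\mathcal H=H_0^1(G)$. Removing a relatively closed polar set from a disc changes neither its area nor $\lambda$. For such a domain the two bounds coincide, so both are equalities.

For the converses we use the following consequence of the standard fact that elements of $H_0^1(G)$ vanish quasi-everywhere off $G$.

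$(*)$ Suppose that $G$ is contained in a disc $B$, and that the zero extension of some element of $H_0^1(G)$ agrees almost everywhere in $B$ with a continuous function that has no zeros in $B$. Then $B\setminus G$ is polar.

**Equality in the lower bound.** Dilate $G$ so that $\lambda=j^2$ and $\kappa=1/2$. Let $u>0$ be the first eigenfunction, and take $W$ and $U$ from Lemma 7. By (12) and (4), $\int\mathcal L\,dA=0$.

Since $u$ is locally bounded away from zero, $\zeta\in H^1_{\rm loc}(G)$. By Proposition 6, $|\zeta|<1$ and $\nabla\zeta=I$ almost everywhere on $\{W\ne0\}$. Almost everywhere on $\{W=0\}$ we have $\zeta=0$ and $\nabla\zeta=0$. Thus $\bar\partial\zeta=0$, so $\zeta$ is holomorphic, and either $\zeta'\equiv0$ or $\zeta'\equiv1$.

If $\zeta'\equiv 0$, then $W=0$. By (11), the real function $U$ is then holomorphic, hence constant. This is impossible for a nonzero element of $H_0^1(G)$.

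So $\zeta=z-z_0$ for some $z_0$, and $G\subset B=B(z_0,1)$. Since $\lambda=j^2$, the zero extension of $u$ minimizes the Rayleigh quotient of $B$. It is therefore a multiple of $J_0(j|z-z_0|)$, and $(*)$ applies.

**Equality in the area bound.** The embedding $H_0^1(G)\subset L^2(G)$ is compact, so the supremum in (4) is attained at some $U\ne0$. Inequalities (14) and (15) extend to $H_0^1(G)$ by density, and for this $U$ equality holds throughout (15).

It follows that $\sigma+|E|^2=|G|/\pi$ at some point of $G$. By Lemma 8, $G$ agrees with a disc $B=B(c,R)$ up to a null set. Hence $G\subset B$ and $\omega=R^2-|z-c|^2$.

Equality also forces the second integral in (14) to vanish. So $U$ is a constant multiple of $\omega$, and $(*)$ applies. ∎

## 6. Several variables and weights

**Theorem 10.** Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain, let $\chi\not\equiv-\infty$ be plurisubharmonic on $\Omega$, and let $\phi$ be bounded, holomorphic and nonconstant on $\Omega$. Then on $A^2=A^2(\Omega,e^{-\chi})$,
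$$\|[T_\phi^*,T_\phi]\|\le\frac{|\phi(\Omega)|}{2\pi}.$$
The constant is sharp for every $n$.

We use Hörmander's estimate [H] in the following form, which allows nonsmooth weights (see [B]). Let $\Phi$ be plurisubharmonic on $\Omega$. Let $\gamma$ be a $\bar\partial$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients, and suppose that $i\bar\gamma\wedge\gamma\le m\,i\partial\bar\partial\Phi$ for a locally bounded $m\ge0$. Then $\bar\partial v=\gamma$ has a solution with $\int|v|^2e^{-\Phi}\le\int me^{-\Phi}$.

The twisting of the minimal solution in the proof is the device of Berndtsson and Charpentier [BC].

*Proof.* Take $\sigma$ and $E$ from Lemma 9 for $D=\phi(\Omega)$, and fix $h\in A^2$. The number $d=\langle[T_\phi^*,T_\phi]h,h\rangle$ is the least squared norm of an element of $\bar\phi h+A^2$. Since $E-\bar z$ is bounded and holomorphic on $D$, the function $(E\circ\phi)h$ is such an element. Therefore
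$$d\le\int|E\circ\phi|^2|h|^2e^{-\chi}.\tag{16}$$

For $\varepsilon>0$, put $\omega=\sigma\circ\phi+\varepsilon$ and $\psi=-\log\omega$. Then $\psi$ is smooth and bounded, and
$$i\partial\bar\partial\psi\ge\omega^{-1}\,i\partial\phi\wedge\overline{\partial\phi}+i\partial\psi\wedge\bar\partial\psi .$$
Let $g$ be the element of $\bar\phi h+A^2$ that is orthogonal to $A^2$ in $L^2(e^{-\chi-\psi})$. Put $\Phi=\chi+2\psi$. Then $e^\psi g$ is orthogonal to $A^2$ in $L^2(e^{-\Phi})$. So it is the minimal solution in that space of
$$\bar\partial v=\gamma:=e^\psi\big(h\,\overline{\partial\phi}+g\,\bar\partial\psi\big).$$
By Cauchy–Schwarz, Hörmander's estimate applies with $m=\frac12e^{2\psi}(\omega|h|^2+|g|^2)$. It gives
$$\int|g|^2e^{-\chi}\le\frac12\int(\omega|h|^2+|g|^2)e^{-\chi}.$$
Hence $d\le\int|g|^2e^{-\chi}\le\int\omega|h|^2e^{-\chi}$. Let $\varepsilon\to0$ and add (16). By Lemma 9,
$$2d\le\int\big((\sigma+|E|^2)\circ\phi\big)\,|h|^2e^{-\chi}\le\frac{|D|}\pi\int|h|^2e^{-\chi}.$$
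This proves the bound. Equality holds for the unit polydisc with $\chi=0$, $\phi=z_1$ and $h=1$. ∎

## References

[AB] L. Ahlfors and A. Beurling, *Conformal invariants and function-theoretic null-sets*, Acta Math. 83 (1950).

[AS] S. Axler and J. H. Shapiro, *Putnam's theorem, Alexander's spectral area estimate, and VMO*, Math. Ann. 271 (1985).

[B] Z. Błocki, *The Bergman metric and the pluricomplex Green function*, Trans. Amer. Math. Soc. 357 (2005).

[BC] B. Berndtsson and P. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000).

[BFL] S. R. Bell, T. Ferguson and E. Lundberg, *Self-commutators of Toeplitz operators and isoperimetric inequalities*, Math. Proc. R. Ir. Acad. 114A (2014), 115–132; arXiv:1211.6937.

[BFNT] M. van den Berg, V. Ferone, C. Nitsch and C. Trombetti, *On Pólya's inequality for torsional rigidity and first Dirichlet eigenvalue*, Integral Equations Operator Theory 86 (2016); arXiv:1602.04618.

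[FK] M. Fleeman and D. Khavinson, *Extremal domains for self-commutators in the Bergman space*, Complex Anal. Oper. Theory 9 (2015); arXiv:1311.1842.

[GP1] B. Gustafsson and M. Putinar, *An exponential transform and regularity of free boundaries in two dimensions*, Ann. Scuola Norm. Sup. Pisa 26 (1998).

[GP2] B. Gustafsson and M. Putinar, *The exponential transform: a renormalized Riesz potential at critical exponent*, Indiana Univ. Math. J. 52 (2003).

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[KJ] M.-T. Kohler-Jobin, *Une méthode de comparaison isopérimétrique de fonctionnelles de domaines de la physique mathématique I*, Z. Angew. Math. Phys. 29 (1978).

[OR] J.-F. Olsen and M. C. Reguera, *On a sharp estimate for Hankel operators and Putnam's inequality*, Rev. Mat. Iberoam. 32 (2016), 495–510; arXiv:1305.5193.

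[P] C. R. Putnam, *An inequality for the area of hyponormal spectra*, Math. Z. 116 (1970).

[T] V. G. Tkachev, *Sharp pointwise gradient estimates for Riesz potentials with a bounded density*, arXiv:1803.11376.

[WZ] G. Wang and M. Zhang, *An $L^2$ Ahlfors–Beurling inequality in every dimension*, arXiv:2610.37886.
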